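# A short proof of the Blanchet–Glynn–Pei theorem on unbiased estimation of g(E X)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Blanchet, Glynn and Pei proved that a randomized multilevel estimator of $g(EX)$ is unbiased, with finite variance and finite expected cost. They assume that $g$ has linear growth, that $Dg$ is $\alpha$-Hölder near $EX$, and that $X$ has $3(1+\alpha)$ moments. We give a self-contained proof in under a page. It uses no decomposition into events, truncation, tail estimate or limit theorem, and it needs only $2(1+\alpha)$ moments. A variant shows that the exact moment threshold is $2+\alpha$.

## 1. The theorem

Let $X,X_1,X_2,\dots$ be i.i.d. in $\mathbb R^d$ with mean $\nu$. Write $|\cdot|$ for the Euclidean norm and $\|V\|_q=(E|V|^q)^{1/q}$. Fix $\alpha>0$ and a measurable $g:\mathbb R^d\to\mathbb R$ satisfying:

* **(H1)** $|g(x)|\le c(1+|x|)$ for all $x$.
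* **(H2)** On some neighbourhood of $\nu$, $g$ is $C^1$ and $|Dg(x)-Dg(y)|\le\kappa(x)|x-y|^\alpha$, with $\kappa$ bounded on compact sets.

Let $\bar X_m$ be the average of $X_1,\dots,X_m$. Let $\bar X_m^O$ and $\bar X_m^E$ be the averages of the first $m$ odd-indexed and the first $m$ even-indexed samples. For $n\ge0$ put
$$
\Delta_n=g(\bar X_{2^{n+1}})-\tfrac12 g(\bar X^O_{2^n})-\tfrac12 g(\bar X^E_{2^n}).
$$
Let $N$ be independent of the samples, with $P(N=n)=p_n=r(1-r)^n$ for $n\ge 0$, where
$$
\tfrac12<r<1-2^{-(1+\alpha)}. \tag{1}
$$
The estimator is
$$
Z=g(X_1)+\Delta_N/p_N .
$$

**Theorem 1.** *Assume (H1), (H2) and $E|X|^{2(1+\alpha)}<\infty$. Then $E\Delta_n^2=O(2^{-(1+\alpha)n})$. For every $r$ in (1), $EZ=g(\nu)$, $\operatorname{Var}Z<\infty$, and the expected number of samples used is finite.*

This contains the main theorem of Blanchet, Glynn and Pei [2, Theorem 1], which has the same estimator and the same hypotheses on $g$, but assumes $E|X|^{3(1+\alpha)}<\infty$.

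## 2. Previous proofs and what is new

The estimator is due to Blanchet and Glynn [1], who treated locally twice differentiable $g$. It uses the randomization of McLeish [4] and Rhee and Glynn [6].

Short variance bounds are known when $g$ is smooth **everywhere**. Giorgi, Lemaire and Pagès [3, §4.2] treat $d=1$ with $g'$ Hölder on the whole line, allowing a polynomially growing constant. They use the Marcinkiewicz–Zygmund inequality. Syed and Wang [8] assume a globally bounded second derivative. These results do not cover Theorem 1, where $g$ need not even be continuous away from $\nu$.

The proofs I know under the **local** Hölder hypothesis split according to whether both half-sample means are close to $\nu$.

* In [2], the good event is handled by the mean value theorem and von Bahr's theorem on convergence of moments. The bad event takes most of the proof. It is subdivided by the number of large summands, and the pieces are treated with a Chernoff bound, tail integrals and Hölder's inequality. Unbiasedness is proved separately, by uniform integrability and the law of large numbers.
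* Wang and Wang [9, Lemma 1] prove a variant using the same good/bad split. They assume more than $2+\alpha$ moments, and replace linear growth by a hypothesis on higher moments of $\Delta_n$ itself.

**What is new.** The proof below removes the split, and with it the whole analysis of the bad event. Under (H1), the local bound on the Taylor remainder at $\nu$ holds on all of $\mathbb R^d$ with a larger constant. A single $L^2$ estimate of this remainder then gives both finite variance and unbiasedness. The proof treats all $\alpha>0$ and all dimensions at once. Section 4, which is not needed for Theorem 1, gives a necessary and sufficient moment condition. I have not found this proof or that characterization in the literature.

The ingredients are classical. Cancellation of the linear term is the design principle of the estimator [2, §2]. Combining a local expansion with a growth bound is familiar from moment versions of the delta method; see [5]. Inequality (3) below is of Marcinkiewicz–Zygmund type, and for real variables the constant is that of Rio [7]. We prove it by the leave-one-out device of Stein's method, so that no outside moment inequality is needed.

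## 3. Proof of Theorem 1

Put $q=2(1+\alpha)$, $\xi_i=X_i-\nu$ and $Y_m=\bar X_m-\nu$. Define $Y_m^O$ and $Y_m^E$ in the same way; both have the law of $Y_m$.

**Step 1: the remainder bound is global.** Let
$$
R(y)=g(\nu+y)-g(\nu)-Dg(\nu)\cdot y .
$$
By (H2) and the mean value theorem, $|R(y)|\le\kappa(\nu)|y|^{1+\alpha}$ on some ball $|y|\le\delta$. Outside this ball, (H1) gives $|R(y)|\le C|y|\le C\delta^{-\alpha}|y|^{1+\alpha}$ for some constant $C$. Hence there is $K$ with
$$
|R(y)|\le K|y|^{1+\alpha}\qquad\text{for all }y\in\mathbb R^d. \tag{2}
$$

**Step 2: one moment of the sample mean.** We claim that
$$
\|Y_m\|_q^2\le\frac{q-1}{m}\,\|\xi_1\|_q^2. \tag{3}
$$
Let $h(y)=|y|^{q-2}y$. Its derivative has operator norm $(q-1)|y|^{q-2}$.

The vector $W=Y_m-\xi_1/m$ is independent of $\xi_1$, so $E[\xi_1\cdot h(W)]=0$. Also $W=E[Y_m\mid\xi_2,\dots,\xi_m]$, so by Jensen's inequality and the triangle inequality $W_t=(1-t)W+tY_m$ satisfies $\|W_t\|_q\le\|Y_m\|_q<\infty$ for $0\le t\le1$. By symmetry of the summands, the fundamental theorem of calculus and Hölder's inequality,
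$$
\begin{aligned}
\|Y_m\|_q^q=E[Y_m\cdot h(Y_m)]
&=E\big[\xi_1\cdot\big(h(Y_m)-h(W)\big)\big]\\
&\le\frac{q-1}{m}\int_0^1E\big[|\xi_1|^2|W_t|^{q-2}\big]\,dt
\le\frac{q-1}{m}\,\|\xi_1\|_q^2\,\|Y_m\|_q^{q-2}.
\end{aligned}
$$
This proves (3). Combining it with (2),
$$
\|R(Y_m)\|_2\le K\|Y_m\|_q^{1+\alpha}\le B\,m^{-(1+\alpha)/2},
\qquad B=K\big(\sqrt{q-1}\,\|\xi_1\|_q\big)^{1+\alpha}. \tag{4}
$$

**Step 3: the conclusions.** Let $m=2^n$. Since $Y_{2m}=\frac12(Y_m^O+Y_m^E)$, the affine part of $g$ cancels in $\Delta_n$:
$$
\Delta_n=R(Y_{2m})-\tfrac12R(Y_m^O)-\tfrac12R(Y_m^E).
$$
So (4) gives $E\Delta_n^2\le4B^2\,2^{-(1+\alpha)n}$. By the upper bound in (1),
$$
E\Big(\frac{\Delta_N}{p_N}\Big)^2=\sum_{n\ge0}\frac{E\Delta_n^2}{p_n}
\le\frac{4B^2}{r}\sum_{n\ge0}\big(2^{1+\alpha}(1-r)\big)^{-n}<\infty .
$$
As $g(X_1)\in L^2$ by (H1), $Z$ has finite variance.

In particular $Z$ is integrable, and we may condition on $N$. Since $E\Delta_n=Eg(\bar X_{2^{n+1}})-Eg(\bar X_{2^n})$, the resulting sum telescopes, and (4) gives
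$$
EZ=Eg(X_1)+\sum_{n\ge0}E\Delta_n=\lim_{n\to\infty}Eg(\bar X_{2^n})
=g(\nu)+\lim_{n\to\infty}ER(Y_{2^n})=g(\nu).
$$

Finally, $Z$ uses $2^{N+1}$ samples, and $E\,2^{N+1}=2r/(2r-1)<\infty$ because $r>\frac12$. ∎

## 4. Complement: the exact moment threshold

Step 1 is wasteful for large $y$, where $R$ grows only linearly. A different choice of $h$ in Step 2 removes the waste.

**Theorem 2.** *Fix $\alpha>0$ and an integrable $X$. The following are equivalent.*

1. *$E|X|^s<\infty$ for every $0<s<2+\alpha$.*
2. *For every $g$ satisfying (H1) and (H2), and every $r$ in (1), $Z$ is unbiased and has finite variance.*

*If $E|X|^{2+\alpha}<\infty$, then moreover $E\Delta_n^2=O(2^{-(1+\alpha)n})$ for every such $g$.*

**Proof of sufficiency.** Suppose that $0<\beta\le\alpha$ and $E|X|^{2+\beta}<\infty$. We prove (4) with $\beta$ in place of $\alpha$ and a different constant. Below, $C$ denotes constants independent of $m$. Put
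$$
u(y)=\frac{|y|}{1+|y|},\qquad h(y)=u(y)^{2\beta}y,\qquad \varphi(y)=y\cdot h(y)=|y|^2u(y)^{2\beta}.
$$
The two bounds in Step 1 give $R^2\le C\varphi$. We also use three elementary facts.

* The map $h$ is $C^1$, and $Dh$ has operator norm at most $(1+2\beta)u^{2\beta}$.
* For $0\le t\le1$, $u(y+tz)\le u(y)+u(z)\le u(y)+|z|^{1/2}$.
* The function $\varphi$ is convex, because its radial derivative $2|y|u^{2\beta}+2\beta u^{2\beta+1}$ is nonnegative and increasing. Also $u^{2+2\beta}\le\varphi$.

Let $A=E\varphi(Y_m)\le E|Y_m|^2<\infty$. With $W$ as in Step 2, the first two facts and independence give
$$
\begin{aligned}
A=E\big[\xi_1\cdot(h(Y_m)-h(W))\big]
&\le\frac Cm\,E\Big[|\xi_1|^2\big(u(W)^{2\beta}+|\xi_1/m|^{\beta}\big)\Big]\\
&\le\frac Cm\Big(E\big[u(W)^{2\beta}\big]+m^{-\beta}\Big).
\end{aligned}
$$
By the third fact and Jensen's inequality, used twice,
$$
E\big[u(W)^{2\beta}\big]\le\big(E\varphi(W)\big)^{\beta/(1+\beta)}\le A^{\beta/(1+\beta)}.
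$$
Thus $a=m^{1+\beta}A$ satisfies $a\le C(a^{\beta/(1+\beta)}+1)$, so it is bounded uniformly in $m$. Hence $\|R(Y_m)\|_2\le Cm^{-(1+\beta)/2}$.

Step 3 now applies whenever $\frac12<r<1-2^{-(1+\beta)}$. Every $r$ in (1) satisfies this for some $\beta<\alpha$, so statement 1 implies statement 2. Taking $\beta=\alpha$ gives the last assertion.

**Proof of necessity.** Take a smooth $g$ equal to $0$ on $|x-\nu|\le1$ and to $1$ on $|x-\nu|\ge2$. It satisfies (H1) and (H2). Let $m=2^n$. If $|Y_m^O|>5$ and $|Y_m^E|\le1$, then $|Y_{2m}|>2$ and $\Delta_n=\frac12$. Therefore
$$
E\Delta_n^2\ge\tfrac14\,P(|Y_m|>5)\,P(|Y_m|\le1).
$$
The event $|Y_m|>5$ occurs if exactly one $\xi_i$ has norm greater than $6m$ and the sum of the others has norm at most $m$. So
$$
P(|Y_m|>5)\ge m\,P(|\xi_1|>6m)\;P\Big(|W|\le1,\ \max_{2\le i\le m}|\xi_i|\le6m\Big).
$$
The last factor tends to $1$, by the weak law of large numbers and because integrability gives $mP(|\xi_1|>6m)\to0$. Likewise $P(|Y_m|\le1)\to1$. Hence
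$$
E\Delta_n^2\ge\big(\tfrac14-o(1)\big)\,2^nP(|\xi_1|>6\cdot2^n). \tag{5}
$$

Now take $r=1-2^{-(1+\beta)}$ with $0<\beta<\alpha$. Since $g$ is bounded, finite variance of $Z$ forces $\sum_nE\Delta_n^2/p_n<\infty$. In particular $E\Delta_n^2=O(2^{-(1+\beta)n})$. By (5) and monotonicity, $P(|\xi_1|>t)=O(t^{-2-\beta})$. This holds for every $\beta\in(0,\alpha)$, which gives statement 1. ∎

## 5. A remark on scope

The later sections of [2] apply the same construction to stochastic optimization and to quantiles, under separate hypotheses. Those applications are not reproved here.

The statement about optimal solutions [2, Theorem 3] needs an additional nondegeneracy hypothesis. Take $F(b,X)=b^4/4-bX$, the constraint $b^2\le4$, and $X$ uniform on $\{-1,1\}$. All the listed assumptions hold, and the sample minimizer is $\bar X_m^{1/3}$. By the central limit theorem, $2^{n/6}$ times its level-$n$ difference has a nondegenerate limit law. The second moment of that difference is therefore at least a constant times $2^{-n/3}$ for large $n$, so the estimator has infinite second moment for every $r>\frac12$.
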